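\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem*{Que*}{Question}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\El}{\mathrm{E}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}

\title[Symmetric matrices with prescribed eigenvalues]{The size of symmetric matrices with prescribed eigenvalues over commutative rings}
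\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kummer proved that a strict real zero polynomial of degree $n$ over a commutative ring with Pythagoras number $p$ divides the characteristic polynomial of a symmetric matrix of size at most $(2p+1)n$. We lower this bound to $2n+O(p)$ and show that neither the coefficient $2$ nor the order of the second term can be improved. We also obtain the bound $2n+O(1)$ for many rings of infinite Pythagoras number, including all finitely generated rings. For finitely generated $\R$-algebras we obtain $n+O(1)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $A\ne0$ be a commutative ring with $1$. A monic $f\in A[X]$ is a \textit{real zero polynomial} if it splits into linear factors under every homomorphism from $A$ to a real closed field. It is \textit{strict} if these factors are always distinct. We study the least size $r_A(f)$ of a symmetric matrix over $A$ whose characteristic polynomial is divisible by $f$. This number can be finite only for real zero polynomials. Estes \cite{Est} proved that it is finite for all of them if $A=\Z$, and Bass, Estes and Guralnick \cite{BEG} extended this to Dedekind domains. One has $r_A(f)=\deg f$ for real zero polynomials of odd degree over number fields by Bender \cite{Ben}, and for all real zero polynomials over $\R[x]$ by Hanselka \cite{Han}.

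For an arbitrary ring and a strict real zero polynomial of degree $n$, Kummer \cite{Kum} showed that
\[r_A(f)\le(2p(A)+1)n.\]
Here the \textit{Pythagoras number} $p(A)$ is the number of squares needed to write every sum of squares in $A$. We prove that the Pythagoras number enters only additively. Moreover, it can be replaced by an invariant $q(A)\le p(A)$ that allows denominators (Definition \ref{def:q}).

\begin{Thm*}
Every strict real zero polynomial $f\in A[X]$ of degree $n$ satisfies
\[r_A(f)\le 2n+136\,(q(A)+1).\]
\end{Thm*}

For every $n\ge2$ we give strict real zero polynomials with $r_A(f)\ge2n-1$ over $\Z[x,y]$ and over $\F_2[x,y]$, a ring of Pythagoras number one. Over a formally real field of Pythagoras number $p$ there are such polynomials with $r_A(f)>p/2$. Hence the best bound $r(n,p)$ valid for all rings with $p(A)\le p$ satisfies
\[\max(2n-1,\,p/2)\le r(n,p)\le 2n+136\,(p+1).\]
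We have not optimized the number $136$. Our bound is smaller than Kummer's for every finite $p$ as soon as $n>272$.

Kummer's bound is void if $p(A)=\infty$, as happens for $\Z[x]$ and $\R[x,y]$ \cite{CDLR}. At the end of \cite{Kum} this, together with the strictness assumption, is named as the obstacle to a linear bound over Dedekind domains. We overcome both difficulties.

\begin{Cor*}
If $A$ is a finitely generated $\Z$-algebra, then $r_A(f)\le 2\deg f+c$ for all strict real zero polynomials $f$, where $c$ depends only on $\dim A$. If $A$ is a Dedekind domain whose field of fractions $K$ has finite Pythagoras number, then this holds for all real zero polynomials, with $c$ depending only on $p(K)$.
\end{Cor*}

The lower bound $2n-1$ comes from characteristic two, and particular rings can do better. We show this for the rings of real algebraic geometry, where $p(A)$ is again infinite in general.

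\begin{Thm*}
Let $A$ be a finitely generated $\R$-algebra. Then $r_A(f)\le \deg f+c$ for all strict real zero polynomials $f$, where $c$ depends only on $\dim A$.
\end{Thm*}

We do not know whether the two theorems have the following common strengthening away from the prime two.

\begin{Que*}
Is $r_A(f)\le\deg f+O(q(A))$ for all strict real zero polynomials whenever $2$ is invertible in $A$?
\end{Que*}

As in \cite{Kum}, the problem is reduced to a Positivstellensatz for matrices. We first prove one with denominators, using Pfister's doubling construction \cite{Pfi} and a norm from a multiquadratic extension. The denominators are then removed by an approximation argument modelled on the strong approximation of Eichler and Kneser. The transitivity lemma in Section \ref{sec:sim} is a standard stable range argument, cf.\ \cite{Roy,MKV}. Our bound for $q(A)$ follows Mah\'e's induction on the dimension \cite{Mah}. The matrices in Section \ref{sec:real} are those of the Calogero--Moser system \cite{KKS}.

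\section{Preliminaries}
Inequalities between elements or symmetric matrices over $A$ are meant to hold on all of the real spectrum $\Sper A$, that is, under every homomorphism to a real closed field. The words \textit{positive} and \textit{positive definite} are used in the same sense. A matrix is left invertible if and only if it is injective over every residue field. We write $\be_i$ for the standard basis vectors and $A_s=A[1/s]$. The group generated by the elementary matrices is $\El_m(A)$, and together with the invertible diagonal matrices it generates $\GE_m(A)$. By Whitehead's lemma, the elements of $\GE_m(A)$ of determinant one lie in $\El_m(A)$. We will also use that over a noetherian ring of dimension $d$, stably free modules of rank greater than $d$ are free \cite{Bas}.

\begin{Def}\label{def:q}
Let $q(A)\in\{1,2,\ldots,\infty\}$ be the least $q$ such that for every positive $a\in A$ there are $c,z_1,\ldots,z_q\in A$ with $ac^2=1+z_1^2+\ldots+z_q^2$.
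\end{Def}

By Krivine's Positivstellensatz \cite{BCR}, a positive $a$ satisfies $(1+\sigma)a=1+\sigma'$ with sums of squares $\sigma,\sigma'$. Multiplying by $1+\sigma$ shows $q(A)\le p(A)$.

The next lemma is a variant of the final step in \cite{Kum}.

\begin{Lem}\label{lem:link}
Let $C\in\Mat_n(A)$ and let $Q\in\Mat_{r,n}(A)$ be left invertible. If $Q^tQC$ is symmetric, then the characteristic polynomial $\chi_C$ satisfies $r_A(\chi_C)\le r$.
\end{Lem}
\begin{proof}
Let $LQ=\Id_n$. The matrix $M=QCL+L^tC^tQ^t-L^tQ^tQCL$ is symmetric and $MQ=QC$. Thus $M$ acts as $C$ on a direct summand of $A^r$, and $\chi_C$ divides $\chi_M$.
\end{proof}

\begin{Rem}\label{rem:forms}
Let $f$ be monic of degree $n$ with companion matrix $C$, and identify $B=A[X]/(f)$ with $A[C]$. For $\beta\in B$ let $G_\beta$ be the matrix, in the basis $1,\ldots,X^{n-1}$, of the bilinear form that sends $(x,y)$ to the coefficient of $X^{n-1}$ in $\beta xy\in B$. Then $G_1$ is invertible and $G_\beta\gamma=G_{\beta\gamma}$ for $\gamma\in B$. In particular $G_\beta C$ is symmetric. By Euler's formula $G_{f'}$ is the matrix of the trace form. So it is positive definite if $f$ is a strict real zero polynomial.
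\end{Rem}

\begin{Rem}\label{rem:mult}
Call $a\in A$ a \textit{multiplier of size} $j$ if $\Phi^t\Phi=\Phi\Phi^t=a\Id_j$ for some $\Phi\in\Mat_j(A)$. Sums of two and of four squares are multipliers of size $2$ and $4$, respectively. If $a,a'$ are multipliers of size $j$ and $a$ is a unit, then $a+a'=a(1+a'/a)$ is a multiplier of size $2j$. Indeed, if $\Phi$ belongs to $a'/a$, then $\left(\begin{smallmatrix}\Id&-\Phi^t\\ \Phi&\Id\end{smallmatrix}\right)$ belongs to $1+a'/a$.
\end{Rem}

\begin{Rem}\label{rem:top}
Let $A$ be noetherian, $s\in A$, and let $\hat A$ be the $s$-adic completion. The images of the ideals $s^j\hat A$ are a basis of neighbourhoods of zero for a ring topology on $\hat A_s=\hat A[1/s]$. The units are open, inversion is continuous, and $A_s$ has dense image. We will use two more facts.
\begin{enumerate}
\item For large $j$, an element of $s^jA$ that vanishes in $A_s$ is zero. This holds because a fixed power of $s$ kills the kernel of $A\to A_s$.
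\item An element of $A_s$ that maps to the image of $s^j\hat A$ comes from $s^jA$. This holds because $A/s^iA=\hat A/s^i\hat A$ for all $i$.
\end{enumerate}
Let $\hat Q$ and $Q'$ be left invertible matrices over $\hat A$ and $A_s$, and let $j\ge1$. If $Q'$ is close enough to $\hat Q$, then by (2) it comes from a matrix $Q$ over $A$ with $Q\equiv\hat Q$ modulo $s^j$. This $Q$ is injective over every residue field, so it is left invertible.
\end{Rem}

\section{Sums of squares with denominators}\label{sec:den}
In Sections \ref{sec:den}--\ref{sec:pos} we assume that $q=q(A)$ is finite. Let $k$ be the least power of two with $k\ge\max(q,4)$, and put
\[b=4k\le 8(q+1).\]
Let $R$ be the localization of $A$ at its positive elements. It is a $\Q$-algebra, possibly zero, in which every element without zeros on $\Sper R=\Sper A$ is a unit. In particular, the Gram--Schmidt process applies to positive definite matrices over $R$. Each positive element of $R$ has the form $u^2+z_1^2+\ldots+z_q^2$ with a unit $u$. For elements or symmetric matrices we write $G\asymp G'$ if $\epsilon G'\le G\le\epsilon^{-1}G'$ for some rational $\epsilon>0$.

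\begin{Lem}\label{lem:J}
For every positive $a\in R$ there is a skew-symmetric $J\in\Mat_b(R)$ with $J^tJ=a\Id_b$.
\end{Lem}
\begin{proof}
If $u$ is a unit and $j$ a power of two, then $u^2+z_1^2+\ldots+z_j^2$ is a multiplier of size $2j$. This follows by induction from Remark \ref{rem:mult} and $u^2=(3u/5)^2+(4u/5)^2$. So $a$ has a matrix $\Phi$ of size $2k$, and we take $J=\left(\begin{smallmatrix}0&-\Phi^t\\ \Phi&0\end{smallmatrix}\right)$.
\end{proof}

\begin{Lem}\label{lem:unit}
If $D$ is a positive definite matrix over $R$ of size at least $b$, then $x^tDx\asymp1$ for some vector $x$.
\end{Lem}
\begin{proof}
We may assume $D=\diag(a_1,\ldots,a_b)$. Write $a_i^{-1}=\sum_{j=0}^qy_{ij}^2$ and consider the finitely many matrices $\Delta=\diag(y_{1j_1},\ldots,y_{bj_b})$. They satisfy $0\le\Delta D\Delta\le\Id$. At each point of $\Sper R$ at least one of them satisfies $\Delta D\Delta\ge(q+1)^{-1}\Id$.

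Suppose that $x^tDx$ is positive and fix $\Delta$. Choose a skew-symmetric $J$ with $J^tJ=(x^tDx)^{-1}\Id$ and let $v=\Delta J\Delta Dx$. Then $x^tDv=0$ and $0\le v^tDv\le1$. At points where $\Delta D\Delta\ge(q+1)^{-1}\Id$ we have $v^tDv\ge(q+1)^{-2}$. Replacing $x$ by $x+v$ increases $x^tDx$ by $v^tDv$. Now start with $x=(1+a_1)^{-1}\be_1$, for which $0<x^tDx\le1$, and perform this step once for each $\Delta$.
\end{proof}

\begin{Lem}\label{lem:bounded}
Let $G\in\Sym_n(R)$ be positive definite and $l\ge n+b$. Then $G$ is the upper left block of $T^t\diag(d_1,\ldots,d_l)T$ for some $T\in\GE_l(R)$ and $d_i\asymp1$.
\end{Lem}
\begin{proof}
After a change of basis in $\GE_n(R)$ we have $G=\Id_n+\sum_jw_jw_j^t$ with finitely many vectors $w_j$. We apply column operations to a matrix $E\in\El_l(R)$, starting with $E=\Id_l$. Let $E'$ denote its first $n$ columns. Since $E'^tE'$ is positive definite and hence invertible, we can always make the other columns orthogonal to $E'$. By Lemma \ref{lem:unit} their span then contains a vector $u$ with $u^tu\asymp1$. Replacing $E'$ by $E'+uw_j^t$ is a sequence of column operations, and it adds $(u^tu)w_jw_j^t$ to $E'^tE'$.

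Doing this for each $j$, we arrive at $E^tE=G'\oplus G''$ with $G'\asymp G$. Hence $G\oplus G''=E^tDE$ with $D\asymp\Id_l$. Finally we diagonalize $D$ by the Gram--Schmidt process. The resulting entries $d_i$ are quotients of principal minors of $D$, so $d_i\asymp1$.
\end{proof}

The following lemma is the reason why two squares per variable are enough.

\begin{Lem}\label{lem:norm}
Let $d_1,\ldots,d_l\in R$ with $d_i\asymp1$. There are a positive $\alpha\in R$, elements $u_i\in R$ and units $v_i\in R$ such that $d_iv_i^2=\alpha+u_i^2$ for all $i$.
\end{Lem}
\begin{proof}
On an interval $[\epsilon,\epsilon^{-1}]$ the function $x^{-1/2}$ is a uniform limit of polynomials $\pi\in\Q[x]$. Replacing $d_i$ by $d_i\pi(d_i)^2$ and using Tarski's principle, we may thus assume $(1-1/l)^2<d_i<(1+1/l)^2$. Consider
\[\gamma=\xi_1+\ldots+\xi_l-(l-1)\ \in\ R[\xi_1,\ldots,\xi_l]/(\xi_1^2-d_1,\ldots,\xi_l^2-d_l).\]
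At each point of $\Sper R$, one of the $2^l$ numbers $\pm\sqrt{d_1}\pm\ldots\pm\sqrt{d_l}-(l-1)$ is positive and all others are negative. So the norm of $\gamma$ is $-\alpha$ with $\alpha$ positive. By transitivity it is a norm from each $R[\xi_i]$, that is, $-\alpha=u_i^2-d_iv_i^2$. Here $v_i$ has no zero on $\Sper R$ and is therefore a unit.
\end{proof}

\begin{Cor}\label{cor:den}
Let $G\in\Sym_n(R)$ be positive definite and let $l\ge n+b$ be a multiple of $b$. Then $G$ is the upper left block of
\[\alpha\,T_0^t(\Id_l+Y_0^tY_0)T_0,\]
where $\alpha$ is a unit, $T_0\in\GE_l(R)$, the matrix $Y_0\in\Mat_l(R)$ is block diagonal with blocks of size $b$, and $\Id_l+Y_0^tY_0$ is diagonal and invertible.
\end{Cor}
\begin{proof}
Apply the last two lemmas, and choose $J$ with $J^tJ=\alpha^{-1}\Id_b$ by Lemma \ref{lem:J}. Put $T_0=\diag(v_i)^{-1}T$ and $Y_0=(J\oplus\ldots\oplus J)\diag(u_i)$.
\end{proof}

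\section{Rectangular similitudes}\label{sec:sim}
To remove the denominators we need matrices $\Psi$ over $A$ itself for which $\Psi^t\Psi$ is a scalar congruent to $-1$ modulo a given ideal. Hurwitz--Radon matrices would do, but their size is exponential in $q$. In this section we construct rectangular matrices with only $O(q)$ extra rows.

A \textit{space} over a ring $\Lambda$ is a finitely generated projective module $V$ with a symmetric bilinear form, possibly degenerate. We write $|v|^2=\langle v,v\rangle$. An \textit{embedding} is a linear map preserving the forms. A space is \textit{diagonal} if it has an orthogonal basis of vectors $v$ with $|v|^2$ a unit. The standard space of rank $m$ is denoted by $\Id_m$, and $eV$ is $V$ with its form multiplied by $e$. The hyperbolic space $H^l$ has a standard basis $u_1,u_1',\ldots,u_l,u_l'$ with $\langle u_i,u_i'\rangle=1$ and all other products zero.

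\begin{Rem}\label{rem:hyp}
Let $2$ be invertible in $\Lambda$. A free space of rank $l$ with Gram matrix $G$ embeds into $H^l$ as a direct summand by $x\mapsto(x,Gx/2)$. If $\Lambda$ is complete with respect to an ideal $\mathfrak a$, then every embedding $H^l\to V/\mathfrak aV$ lifts to $V$. To see this, lift the basis vectors arbitrarily. If $G$ is their Gram matrix and $G_0$ the standard one, correct them by the binomial series $(G_0^{-1}G)^{-1/2}$.
\end{Rem}

For $u,w\in V$ with $\langle u,w\rangle=0$, the map $Nx=\langle w,x\rangle u-\langle u,x\rangle w$ is skew-adjoint and satisfies $N^3=-|u|^2|w|^2N$. If $1+|u|^2|w|^2$ is a unit, then the Cayley transform
\[\tau_{u,w}=(1-N)^{-1}(1+N)=1+\frac{2(N+N^2)}{1+|u|^2|w|^2}\]
is an isometry with inverse $\tau_{u,-w}$. For $|u|^2=0$ it is the Eichler transformation
\begin{equation}\label{eq:eichler}
\tau_{u,w}(x)=x+2\langle w,x\rangle u-2\langle u,x\rangle w-2|w|^2\langle u,x\rangle u.
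\end{equation}
In the next three statements $\Lambda$ is noetherian of dimension at most $h-2$.

\begin{Lem}\label{lem:trans}
Let $2$ be invertible in $\Lambda$ and let $\varphi,\psi:L\to V$ be embeddings of a diagonal space. Suppose that $V$ contains a copy of $H^h$ orthogonal to $\varphi(L)$. Then $\psi=\gamma\varphi$, where $\gamma$ is a product of maps $\tau_{u,w}$ with $u$ in the standard basis of this copy.
\end{Lem}
\begin{proof}
We recall Kronecker's argument. For $y_1,\ldots,y_h\in\Lambda$ there are $t_i$ such that $y_h$ lies in the radical of the ideal generated by the $y_i+t_iy_h$ with $i<h$. Indeed, by prime avoidance one can choose the $t_i$ successively so that each prime containing the first $i$ of these elements, but not $y_h$, has height at least $i$. In particular $\El_h(\Lambda)$ is transitive on unimodular vectors.

By induction on the rank of $L$ it suffices to move any $v\in V$ with $|v|^2$ a unit to $u_1'+\frac12|v|^2u_1$. Write $v=v_0+\sum(x_iu_i+y_iu_i')$ with $v_0$ orthogonal to $H^h$. The maps $\tau_{u_i,tu_j'}$ with $i\ne j$ induce all elementary operations on $y$. So we may assume that $y_h$ lies in the radical of $(y_1,\ldots,y_{h-1})$. The map $\tau_{u_h,tv_0}$ fixes $y$. Modulo $(y_1,\ldots,y_h)$ it adds $2t|v_0|^2\equiv2t|v|^2$ to $x_h$. So we may also assume $x_h\equiv1$ modulo this ideal, and then $(y_1,\ldots,y_{h-1},x_h)$ is unimodular. After exchanging the names of $u_h$ and $u_h'$ we can therefore move $y$ to $(1,0,\ldots,0)$. Now $v=x_1u_1+u_1'+w$ with $w$ orthogonal to $u_1$ and $u_1'$, and $\tau_{u_1,w/2}$ takes $v$ to the required vector.
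\end{proof}

\begin{Lem}\label{lem:glue}
Let $\delta$ lie in the Jacobson radical of $\Lambda$. Let $g$ be a nonzerodivisor such that $2$ is a unit modulo $g$, and let $\hat\Lambda$ be the $g$-adic completion. Let $L,V$ be spaces over $\Lambda$ with $L_g$ diagonal, and let $\varphi:L_g\to V_g$ and $\psi:L\otimes\hat\Lambda\to V\otimes\hat\Lambda$ be embeddings. Suppose that $V\otimes\hat\Lambda_g$ contains a copy of $H^h$, orthogonal to the image of $\varphi$ or to that of $\psi$, whose standard basis vectors are limits of vectors $\tilde u\in V_g$ with $|\tilde u|^2\in\delta\Lambda_g$. Then $\gamma\varphi(L)\subseteq V$ for some isometry $\gamma$ of $V_g$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:trans}, over $\hat\Lambda_g$ a product of maps $\tau_{u,w}$ takes $\varphi$ to $\psi$. The submodule $V\otimes\hat\Lambda$ is open and meets $V_g$ in $V$. So it suffices to approximate each factor $\tau_{u,w}$ by isometries of $V_g$.

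Choose $u'$ with $\langle u,u'\rangle=1$. Let $\tilde u,\tilde u',w_0\in V_g$ tend to $u,u',w$, with $|\tilde u|^2\in\delta\Lambda_g$. Then $\tilde w=\langle\tilde u,\tilde u'\rangle w_0-\langle\tilde u,w_0\rangle\tilde u'$ is orthogonal to $\tilde u$ and tends to $w$. The element $|\tilde u|^2|\tilde w|^2\in\delta\Lambda_g$ tends to zero. It eventually lies in $\delta\Lambda$, by Remark \ref{rem:top}(2) for $\Lambda$ and Remark \ref{rem:top}(1) for $\Lambda/\delta\Lambda$. Then $\tau_{\tilde u,\tilde w}$ is defined over $\Lambda_g$, and it tends to $\tau_{u,w}$.
\end{proof}

\begin{Cor}\label{cor:index}
Let $2$ be invertible in $\Lambda$. If a space $V$ contains $H^{l+h}$ over every residue field of $\Lambda$, then $V$ contains $H^l$.
\end{Cor}
\begin{proof}
We use induction on the dimension, starting with the zero ring. By Remark \ref{rem:hyp} we may assume that $\Lambda$ is reduced. Its total ring of fractions is a product of fields, so $V_g$ contains $H^l\perp H^h$ for some nonzerodivisor $g$. By induction $V/gV$ contains $H^l$, and hence so does $V\otimes\hat\Lambda$. Apply Lemma \ref{lem:glue} with $L=H^l$ and $\delta=0$.
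\end{proof}

\begin{Prop}\label{prop:psi}
Let $\mathfrak a\subseteq A$ be an ideal modulo which $-1$ is a sum of $k$ squares, and let $m\ge3b$ be a multiple of $b$. There are $e\in A$ with $e\equiv-1\bmod\mathfrak a$ and $\Psi\in\Mat_{m+5b,m}(A)$ with $\Psi^t\Psi=e\Id_m$, such that for all $i\le m-3b$
\[\Psi\Psi^t\be_i=e\,\be_i\qquad\text{and}\qquad\Psi_{ij}=0\ \text{ if }\ j>(\lceil i/b\rceil+3)b.\]
\end{Prop}
\begin{proof}
We first work over $\Lambda=\Z[z_1,\ldots,z_k]$. Define $g_1=1+4z_1^2$ and $g_{2j}(z',z'')=g_j(z')+4g_j(z'')$, where $z',z''$ are disjoint tuples of $j$ variables. If $k=2^\nu$, then $g_k=5^\nu+\sum_i4^{\nu_i}z_i^2$ with $1\le\nu_i\le\nu+1$. Choose positive integers $y,y'$ with $1+y+5^\nu=4^{\nu+1}y'$, and put
\[e=y+g_k,\qquad\delta=1+e,\qquad\cO=(1+\delta\Lambda)^{-1}\Lambda.\]
Then $\delta$ lies in the Jacobson radical of $\cO$, the element $e$ is a unit, and $\dim\cO\le k+1\le h-2$ for $h=2k=b/2$. Let $g$ be the product of $g_k$ and all polynomials $g_j$ occurring in its construction. Then $g\equiv1\bmod2$, and $e\Id_b\cong\Id_b$ over $\cO_g$ by Remark \ref{rem:mult}.

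Call the residue fields of $\cO[1/2]/(g\delta)$ \textit{special}. In a special field some negative integer is a sum of $k$ squares. It follows that $-1$ is a sum of $k$ squares: in characteristic zero this holds because positive rationals are multipliers of size $k$, and in positive characteristic it is always true. So over a special field the Pfister form $\Id_b$ is isotropic and hence hyperbolic.

\smallskip
\textit{Claim.} Let $L$ be a free space of rank $l$ over $\cO$ with $L_g$ diagonal. Let $V$ be a space of rank at least $2l+2b$ that is hyperbolic over all special fields. For every embedding $\varphi:L_g\to V_g$ there is an isometry $\gamma$ of $V_g$ with $\gamma\varphi(L)\subseteq V$.

By Corollary \ref{cor:index} and Remark \ref{rem:hyp}, the space $V$ contains $H^l\perp H^h$ over the $g\delta$-adic completion of $\cO[1/2]$, and $L$ embeds into $H^l$ there. This ring maps to the $g$-adic completion of $\cO$, which gives an embedding $\psi$. Let $u$ be a standard basis vector of $H^h$. Choose a vector in $V[1/2]$ congruent to $u$ modulo $(g\delta)^j$, and multiply it by a high power of the even element $1-g^j$. We obtain $\tilde u\in V$ with $\tilde u\equiv u\bmod g^j$ and $|\tilde u|^2\in\delta\cO$. So the claim follows from Lemma \ref{lem:glue}.

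\smallskip
We now construct decompositions $\Id_{(j+3)b}=e\Id_{jb}\perp W_j$ over $\cO$ with $(W_j)_g\cong\Id_{3b}$, starting from $W_0=\Id_{3b}$. By Witt cancellation $W_j$ is hyperbolic over the special fields. Apply the claim to $L=e\Id_b$ and $V=W_j\perp\Id_b$, with $\varphi$ an isometry onto the second summand. Let $W_{j+1}$ be the orthogonal complement of $\gamma\varphi(L)$ in $V$. Then $(W_{j+1})_g=\gamma((W_j)_g)$, as required.

In the end we have pairwise orthogonal vectors $\psi_1,\ldots,\psi_{m-3b}\in\cO^m$ with $|\psi_i|^2=e$, where $\psi_i$ involves only the first $(\lceil i/b\rceil+3)b$ coordinates. Their orthogonal complement $W$ is stably free of rank $3b$, hence free, and $eW_g\cong\Id_{3b}$. By the claim there is an embedding $\iota:eW\to\Id_{8b}$. Let $\Psi$ be the matrix of
\[x\mapsto\bigl(\langle\psi_1,x\rangle,\ldots,\langle\psi_{m-3b},x\rangle,\ \iota(\mathrm{pr}_Wx)\bigr).\]
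Then $\Psi^t\Psi=e\Id_m$, and $\Psi\Psi^t\be_i=\Psi\psi_i=e\,\be_i$ for $i\le m-3b$.

Replacing $(\Psi,e)$ by $(c\Psi,c^2e)$ for a suitable $c\in1+\delta\Lambda$ gives a solution over $\Lambda$ for the ideal $(\delta)$. Finally, $-y'\equiv w_1^2+\ldots+w_k^2\bmod\mathfrak a$ for some $w_i\in A$, because $y'$ is a multiplier of size $k$. The homomorphism $\Lambda\to A$ with $z_i\mapsto2^{\nu+1-\nu_i}w_i$ sends $\delta$ into $\mathfrak a$.
\end{proof}

\section{A Positivstellensatz}\label{sec:pos}

\begin{Thm}\label{thm:pos}
Let $G\in\Sym_n(A)$ be positive definite. There are $\lambda\in A$ and a left invertible $Q\in\Mat_{r,n}(A)$ such that $\lambda G=Q^tQ$ and $r\le2n+136(q+1)$.
\end{Thm}
\begin{proof}
\textit{Step 1: The data.} Let $l$ be the multiple of $b$ with $n+b\le l<n+2b$. Put $m=l+4b$ and
\[r=2m+5b<2n+17b\le2n+136(q+1).\]
With the notation of Corollary \ref{cor:den} let
\[Y=\begin{pmatrix}0&Y_0\\0&0\end{pmatrix}\in\Mat_{m+5b,m}(R),\qquad T=\begin{pmatrix}0&\Id_{4b}\\T_0&0\end{pmatrix},\qquad D=\Id_m+Y^tY.\]
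Then $D$ is diagonal and invertible, and $G$ is the upper left block of $\alpha T^tDT$. After rescaling the last column of $T$ we have $T\in\El_m(R)$. All of this already holds over $A_s$ for some positive $s\in2A$.

By the definition of $q$, we can apply Proposition \ref{prop:psi} to $\mathfrak a=4sA$. We obtain $e$ and $\Psi$ such that
\[\Psi^t\Psi=e\Id_m,\qquad\Psi\Psi^tY=eY,\qquad\Psi^tY\text{ is strictly upper triangular}.\]
For the last assertion, divide all indices into blocks of size $b$. The columns of $Y$ in block $j+4$ are supported in block $j$, which $\Psi^t$ maps into the first $j+3$ blocks.

From now on we use only these finitely many identities. So we may replace $A$ by a finitely generated subring and assume that it is noetherian. Let $\hat A$ be the $s$-adic completion. Since $-e\equiv1\bmod4s$, there is a unit $\rho\in\hat A$ with $\rho^2=-e$. The matrix
\[\hat Q=\begin{pmatrix}\Id_m\\ \rho^{-1}\Psi\end{pmatrix}\in\Mat_{r,m}(\hat A)\]
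is left invertible and $\hat Q^t\hat Q=0$. We will show:
\begin{itemize}
\item[($*$)] There are left invertible matrices $Q'$ over $A_s$ with $Q'^tQ'=\mu' T^tDT$, where $\mu'\in A_s$, such that $(Q',\mu')$ tends to $(\hat Q,0)$ over $\hat A_s$.
\end{itemize}
This implies the theorem. Indeed, fix a large $j$. By Remark \ref{rem:top} the first $n$ columns of a suitable $Q'$ come from a left invertible $Q$ over $A$ with $Q^tQ\equiv0\bmod s^j$, and $\mu'/\alpha$ comes from some $\lambda\in s^jA$. Then $Q^tQ-\lambda G$ has entries in $s^jA$ and vanishes over $A_s$, so it is zero.

\smallskip
\textit{Step 2: A skew-hermitian form.} Let $A'=A_s[\omega]/(\omega^2+e)$, with conjugation $\bar\omega=-\omega$. Define an $A_s$-linear map $P:A'^m\to A_s^r$ and a matrix $F$ over $A'$ by
\[P(x+\omega y)=\begin{pmatrix}x-\Psi^tYy\\ Yx+\Psi y\end{pmatrix}\quad(x,y\in A_s^m),\qquad F=Y^t\Psi-\Psi^tY+\omega D.\]
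We apply $P$ to matrices column by column. We have $\bar F^t=-F$. Multiplying out shows that $P(z)^tP(z')$ is the coefficient of $\omega$ in $\bar z^tFz'$. Over any $A_s$-algebra in which $e$ is invertible, the matrix $N=e^{-1}\Psi^tY$ is strictly upper triangular, $Y=\Psi N$, and
\begin{equation}\label{eq:N}
F=\omega(\Id-\omega N^t)(\Id+\omega N),\qquad P(z)=\begin{pmatrix}x\\ \Psi y\end{pmatrix}\ \text{ if }\ (\Id+\omega N)z=x+\omega y.
\end{equation}
So over such an algebra $F$ is invertible and $P$ is injective.

We call $U\in\Mat_m(A')$ \textit{good with factor} $\mu\in A_s$ if $\bar U^tFU=\mu F$ and $P(U)$ is left invertible over $A_s$. In this case $P(U)^tP(U)=\mu D$. The identity matrix is good with factor $1$.

\smallskip
\textit{Step 3: Two operations.} Let $U$ be good with factor $\mu$. We claim that $UU_1$ is good in the following two cases.
\begin{enumerate}
\item[(a)] $U_1=(1+t\omega)\Id$ with $t\in e\mu A_s$. The new factor is $\mu(1+et^2)$.
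\item[(b)] $U_1=\Id+t(\eta\Id-2z\bar z^tF)$, where $z\in A'^m$, $\eta=\bar z^tFz$, $\nu=(z^tDz)(\bar z^tD\bar z)$ and $t\in e\mu\nu A_s$. The new factor is $\mu(1-t^2\eta^2)$.
\end{enumerate}
The factor in (a) is clear. In (b) we have $\eta\in\omega A_s$ and $\nu\in A_s$. The matrix $K=\eta\Id-2z\bar z^tF$ satisfies $\bar K^tF=-FK$ and $K^2=\eta^2\Id$, which gives the factor.

It remains to show that $P(UU_1)$ is injective over each residue field $\kappa$ of $A_s$. If $t=0$ in $\kappa$, then $U_1=\Id$ there. Otherwise $e\mu\ne0$, so $U$ is invertible over $\kappa'=A'\otimes\kappa$ and $P$ is injective on $\kappa'^m$. Thus we have to show that $U_1v=0$ with $v\in\kappa^m$ implies $v=0$. This is clear in case (a), and in case (b) if $t^2\eta^2\ne1$.

Suppose that $t^2\eta^2=1$. Then $\kappa'=\kappa\times\kappa$ with $t\eta=(1,-1)$, and conjugation exchanges the components. Denoting these by indices, $U_1v=0$ means
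\[v=t\,(z_2^tF_1v)\,z_1\qquad\text{and}\qquad(z_1^tF_2v)\,z_2=0.\]
Since $\nu\neq0$, we have $z_2\ne0$ and $z_1^tF_2z_1=\omega_2\,z_1^tDz_1\ne0$. By the first equation $v$ is a multiple of $z_1$, and by the second it is zero.

\smallskip
\textit{Step 4: Approximation.} The substitutions $\omega\mapsto\pm\rho$ define homomorphisms $A'\to\hat A_s$, written $z\mapsto z_\pm$. Since $2\rho$ is a unit, $A'$ has dense image in $\hat A_s\times\hat A_s$. Let $\Gamma$ be the closure of the set of all $U_+$, where $U$ is good with a factor that is a unit in $\hat A_s$. We show that $\Gamma$ contains $\El_m(\hat A_s)$.

Fix $i$ and let $W=\{y\in\hat A_s^m:y^tF_+\be_i=0\}$. As $F_+$ is invertible, this is a direct summand of rank $m-1$. For $y\in W$ apply (b) with $(z_+,z_-)$ tending to $(\be_i,y)$. Then $\eta_+$ tends to zero, so the new factor is eventually a unit. Moreover $\nu$ tends to $D_{ii}\,y^tDy$, so $t$ can be made to tend to any multiple of $y^tDy$. Hence $\Gamma$ is stable under right multiplication by
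\[\Id+c\,(y^tDy)\,\be_i\,y^tF_+\qquad(c\in\hat A_s,\ y\in W).\]
The vectors $(y^tDy)y$ generate $W$. Indeed, modulo a maximal ideal the nondegenerate form $D$ does not vanish on the hyperplane $W$, as $m\ge3$. And in characteristic different from two, a space with a nonzero form is spanned by its anisotropic vectors. Since $y\mapsto\Id+\be_iy^tF_+$ is a homomorphism on $W$, the set $\Gamma$ is stable under right multiplication by $\Id+\be_iw^t$ for all $w$ with $w_i=0$. These matrices generate $\El_m(\hat A_s)$.

We can therefore choose a good $U$, with factor invertible in $\hat A_s$, such that $U_+$ is close to $(\Id+\rho N)^{-1}T^{-1}$. Then apply (a) with $t$ close to $\rho^{-1}$. This gives a good $U'$ whose factor $\mu'$ is close to zero, such that the two components of $(\Id+\omega N)U'T$ are close to $2\Id$ and $0$. By \eqref{eq:N} the matrix $Q'=P(U'T)=P(U')T$ is close to $\hat Q$. This proves ($*$).
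\end{proof}

\section{Strict real zero polynomials}

\begin{Thm}\label{thm:main}
Let $C\in\Mat_n(A)$ be such that $GC$ is symmetric for some positive definite $G\in\Sym_n(A)$. Then $r_A(\chi_C)\le2n+136(q(A)+1)$. In particular, this bound holds for every strict real zero polynomial of degree $n$.
\end{Thm}
\begin{proof}
We may assume $q(A)<\infty$. Combine Theorem \ref{thm:pos} with Lemma \ref{lem:link}. For the last statement take the companion matrix and $G=G_{f'}$ from Remark \ref{rem:forms}.
\end{proof}

We turn to lower bounds. Every monic polynomial over $\F_2[x,y]$ is a strict real zero polynomial, since the real spectrum is empty.

\begin{Prop}\label{prop:lower}
Let $n\ge2$, $A=\F_2[x,y]$ and $f=X^n+xX+y$. Then $r_A(f)\ge2n-1$.
\end{Prop}
\begin{proof}
Suppose that $\chi_M=fg$ with $M$ symmetric of size $r=n+l$ and $l\le n-2$. Modulo $(x,y)^2$ write $M=M_0+xM_1+yM_2$ and $g=g_0+xg_1+yg_2$. Let $\mathfrak o=\F_2[[X]]$ and $S=X^l(X\Id-M_0)^{-1}$. Logarithmic differentiation gives
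\[\tr(SM_1)=X^{l+1-n}+X^lg_1/g_0,\qquad\tr(SM_2)=X^{l-n}+X^lg_2/g_0.\]
As $\deg g_0=l$, these traces have poles at $X=0$ of the orders $n-l-1\ge1$ and $n-l$.

In particular, one elementary divisor of $X\Id-M_0$ over $\mathfrak o$ has exponent at least $n$. The others then have exponent at most $l$. So the module $\mathfrak o^r/\{v\in\mathfrak o^r:Sv\in\mathfrak o^r\}$ is generated by a single vector $v_0$. Since $S$ is symmetric, each of its diagonal entries is congruent modulo $\mathfrak o$ to $a^2\,v_0^tSv_0$ for some $a\in\mathfrak o$. In characteristic two the off-diagonal terms in $\tr(SM_i)$ cancel, and sums of squares are squares. Hence both traces are of this form, too. Their pole orders thus have the same parity, a contradiction.
\end{proof}

\begin{Rem}
The same lower bound holds over $\Z[x,y]$. Put $a=4n(1+x^2+y^2)$ and
\[f=\prod_{j=1}^n(X-ja)+xX+y.\]
At the points $X=(j+\frac12)a$ with $0\le j\le n$, the product has alternating signs and absolute value at least $a^2/4>|xX+y|$. So $f$ is a strict real zero polynomial. Modulo $2$ it is the polynomial of Proposition \ref{prop:lower}.
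\end{Rem}

\begin{Rem}\label{rem:field}
Let $K$ be a formally real field. Let $a\in K$ be a sum of $p\ge2$ squares, but not of fewer. Then $f=(X^2-a)\prod_{j=1}^{n-2}(X-j)$ is a strict real zero polynomial. If it divides $\chi_M$ with $M\in\Sym_r(K)$, then $M^2v=av$ for some $v\ne0$, and $a=|Mv|^2/|v|^2$. By Pfister's theorem the nonzero sums of $2^j$ squares form a group \cite{Pfi}. Taking $r\le2^j<2r$ gives $r_K(f)>p/2$. Every positive integer is the Pythagoras number of a formally real field \cite{Hof}. So the second term in Theorem \ref{thm:main} has the right order.
\end{Rem}

The next result shows that $q(A)$ is finite much more often than $p(A)$. For $\R$-algebras, bounds of this kind are due to Mah\'e \cite{Mah}.

\begin{Lem}\label{lem:finite}
Let $A$ be noetherian of dimension $d$, and suppose that the residue fields at all its primes have Pythagoras number at most $p$. Then $q(A)$ is bounded in terms of $d$ and $p$.
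\end{Lem}
\begin{proof}
Let $a$ be positive, and let $\Sigma_j$ be the set of elements $\sigma'-a\sigma$ with $\sigma,\sigma'$ sums of $j$ squares. We show by induction on the dimension, starting with the zero ring, that $-1\in\Sigma_j$ with $j$ bounded.

First let $A$ be reduced. In each residue field we have $-1\in\Sigma_p$: either $-1$ is a sum of squares there, or $a$ is a nonzero sum of squares. Applying this at the minimal primes gives a nonzerodivisor $g$ with $-g^2\in\Sigma_p$. By induction for $A/gA$ we have $1+\phi=gc$ with $c\in A$, $\phi\in\Sigma_j$ and $j$ bounded. Hence $-1=2\phi+\phi^2-g^2c^2\in\Sigma_{2j+p+1}$. For general $A$ we thus find $\phi\in\Sigma_j$, with $j$ bounded, such that $\nu=1+\phi$ is nilpotent. Then $4\phi+3=-(1-4\nu)$, and $1-4\nu$ is the square of a unit. So $-1\in\Sigma_{j+3}$.

Finally, if $a\sigma=1+\sigma'$, then $a(1+\sigma+\sigma')^2=(1+\sigma+\sigma')(1+\sigma'+a^2\sigma)$.
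\end{proof}

\begin{Cor}\label{cor:fg}
Let $A$ be a finitely generated algebra over $\Z$, $\Q$ or $\R$. Then $q(A)$ is bounded in terms of $\dim A$. Hence so is $r_A(f)-2\deg f$ from above, for strict real zero polynomials $f$.
\end{Cor}
\begin{proof}
A finitely generated field of transcendence degree $d$ has Pythagoras number at most $2^d$ over $\R$ \cite[Ch.~7]{Pfi} and at most $2^{d+2}$ over $\Q$, see \cite[Ch.~7]{Pfi} and \cite{Jan}. In positive characteristic the Pythagoras number is at most $3$.
\end{proof}

\begin{Cor}
Let $A$ be a Dedekind domain whose field of fractions $K$ has finite Pythagoras number. Then every real zero polynomial $f\in A[X]$ of degree $n$ satisfies $r_A(f)\le2n+c$, where $c$ depends only on $p(K)$.
\end{Cor}
\begin{proof}
Let $\kappa$ be the residue field at a maximal ideal, with uniformizer $\pi$. If $\kappa$ has positive characteristic, then $p(\kappa)\le3$. If $\kappa$ is formally real, then a sum of squares in $K$ is integral at $\pi$ only if all its terms are, so $p(\kappa)\le p(K)$. In the remaining case some $1+\sum x_i^2$ has positive valuation, and either this element or $(1+\pi)^2+\sum x_i^2$ has valuation one. Writing it with $p(K)$ squares shows that $\Id_{p(K)}$ is isotropic over $\kappa$, so again $p(\kappa)\le p(K)$. Thus $q(A)$ is bounded by Lemma \ref{lem:finite}.

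If $\Sper A=\emptyset$, then $f$ is strict and we are done. Otherwise $K$ has characteristic zero. Let $f_i$ be the irreducible factors of $f$, listed with multiplicity, and let $B$ be the integral closure of $A$ in $\prod K[X]/(f_i)$. We claim that the trace form of $B$ is positive definite under every homomorphism $A\to K'$ to a real closed field. This is clear if the homomorphism is injective. If its kernel $\mathfrak p$ is maximal, it lifts to an embedding $A\to K'[[\pi]]$ with $\pi$ a uniformizer at $\mathfrak p$. Real zero polynomials over $K'((\pi))$ split by Puiseux's theorem, cf.\ \cite{Han}. So $\mathfrak p$ is unramified in $B$, and the trace form is nondegenerate over $K'$. Being positive definite over $K'((\pi))$, it is positive definite over $K'$.

Choose an ideal $I$ with $B\oplus I\cong A^{n+1}$. As a direct summand of $A^2$, the module $I$ carries a positive definite form. Now apply Theorem \ref{thm:main} to the endomorphism that is multiplication by $X$ on $B$ and zero on $I$. Its characteristic polynomial is $Xf$.
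\end{proof}

By Remark \ref{rem:field}, the assumption on $p(K)$ cannot be dropped even for $n=2$.

\section{Real affine algebras}\label{sec:real}
To get below $2n$ we use all the forms $G_\beta$ of Remark \ref{rem:forms}, rather than the scalar multiples of a single one. The operations in the proof of Theorem \ref{thm:pos} are replaced by the following construction.

\begin{Lem}\label{lem:CM}
Let $\Lambda$ be a $\Q$-algebra, let $f\in\Lambda[X]$ be monic of degree $n$ with invertible discriminant, and let $B=\Lambda[C]$. There are $c\in B$, $Z\in\Mat_n(\Lambda)$ and $\ell\in\Lambda^n$, given by polynomials over $\Lambda$ in the coordinates of $\beta\in B$ and $v\in\Lambda^n$, such that
\begin{equation}\label{eq:CM}
(\Id+\epsilon Z)^tG_\beta(\Id+\epsilon Z)+\epsilon\,\ell\ell^t=G_{\beta(1+\epsilon c)^2}
\end{equation}
identically in $\beta$, $v$ and $\epsilon$. Moreover, the following holds for all $\beta$ and $v$ over any residue field $\kappa$ of a $\Lambda$-algebra.
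\begin{enumerate}
\item If $G_\beta$ is singular, then $\ell=0$.
\item If $(\Id+\epsilon Z)x=0$ and $\ell^tx=0$, then $x=0$.
\item If $G_\beta$ is invertible, then the vectors $\ell(\beta,v)$ with $v\in\kappa^n$ span $\kappa^n$.
\end{enumerate}
\end{Lem}
\begin{proof}
We work over the polynomial ring in the coordinates of $\beta$ and $v$ and successively invert four elements. First invert $\det G_\beta$. Let ${}^*$ denote the adjoint with respect to $G_\beta$, and put $v^*=v^tG_\beta$. The elements of $B$ are self-adjoint. As the discriminant of $f$ is a unit, $\Mat_n=B\oplus B^\perp$ with respect to the trace pairing. Let $c$ be the component of $vv^*$ in $B$, and invert the discriminant of $\chi_c$. Then there is a unique $K\in B^\perp$ with $Kc-cK=vv^*-c$, and by uniqueness $K^*=-K$. The matrix $P=\frac12\Id+K$ satisfies
\[P+P^*=\Id,\qquad Pc+cP^*=vv^*.\]
Invert $\det P$ and put
\[w=P^{-1}v,\qquad Z=(\Id-P^{-1})c,\qquad\ell=G_\beta w.\]
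The two equations for $P$ give $Z^*Z=c^2$ and $Z+Z^*+ww^*=2c$, which is \eqref{eq:CM}. Finally invert $\det(w,Cw,\ldots,C^{n-1}w)$.

Altogether we have inverted a single polynomial $\tau$. The identity \eqref{eq:CM} is preserved if $(c,Z,\ell)$ is replaced by $(\tau^{2j}c,\tau^{2j}Z,\tau^j\ell)$. For large $j$ we thus obtain polynomials that are divisible by $\tau$ and satisfy \eqref{eq:CM} in the polynomial ring. This proves (1), and (2) at points where $\tau=0$. If $\tau\ne0$ and $x\neq0$ is as in (2), then $(1+\epsilon c)^2x=0$ by \eqref{eq:CM}. Since $c$ has simple eigenvalues, $x$ is an eigenvector of $C$. Then $w^*x=0$ shows that $x$ is orthogonal to the basis $w,\ldots,C^{n-1}w$, a contradiction.

For (3) we may assume that $\kappa$ is algebraically closed, since $\kappa$ is infinite. In an orthonormal basis of eigenvectors of $C$ we have, before rescaling, $c=\diag(v_i^2)$, $K_{ii}=0$ and $K_{ij}=v_iv_j/(v_j^2-v_i^2)$. Here $\det P$ is a rational function over $\Q$, and it is nonzero because $K$ is real and skew-symmetric for real $v$. So $v\mapsto w$ is a nonzero rational map that commutes with signed permutations. Therefore none of its coordinates vanishes identically, which shows $\tau(\beta,\cdot)\ne0$. The span of the values of $w$ on $\{\tau\ne0\}$ is nonzero and stable under signed permutations, so it is $\kappa^n$.
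\end{proof}

\begin{Thm}
For every $d$ there is a constant $c_d$ with the following property. If $A$ is a finitely generated $\R$-algebra of dimension at most $d$ and $f\in A[X]$ is a strict real zero polynomial of degree $n$, then $r_A(f)\le n+c_d$.
\end{Thm}
\begin{proof}
In this proof ``bounded'' means bounded in terms of $d$, and $h=d+2$. By Corollary \ref{cor:fg} the number $q=q(A)$ is bounded, and we may assume that $n$ is large compared with $d$. We use the following theorem of Elman and Lam, see \cite[Ch.~8]{Pfi}. Over a field of transcendence degree at most $d$ over $\R$, an anisotropic form with signature zero at all orderings has dimension at most $2^{d+2}$. This includes fields without orderings.

\smallskip
\textit{Step 1: Choice of the form.} Consider $\beta=tf'+\beta_0$, where $t\in A$ and $\beta_0\in\R[X]$ has degree less than $n$ and coefficients in $[-1,1]$. The least eigenvalue of $G_{f'}$ is at least $\det G_{f'}/(\tr G_{f'})^{n-1}$, and some multiple of $\det G_{f'}$ is at least $1$. So we can fix $t$ such that all these $G_\beta$ are positive definite.

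Over a residue field, the corank of $G_\beta$ is the degree of $\gcd(f,\beta)$. At each complex point of $A$, the $\beta_0\in\mathbb C^n$ for which this degree exceeds $d$ form a finite union of affine subspaces of codimension $d+1$. The union over all complex points has dimension less than $n$. Hence we can choose $\beta_0$ such that $G=G_\beta$ has corank at most $d$ everywhere. Let $L$ be the free space with Gram matrix $G$.

\smallskip
\textit{Step 2: A solution with denominators.} Let $R$ be as in Section \ref{sec:den}. Over $R$ the space $L\perp(-\Id_n)$ is nondegenerate and has signature zero everywhere. By Corollary \ref{cor:index} it contains $H^l$ for $l=n-2^{d+1}-h$, and thus a totally isotropic free direct summand of rank $l$. The two projections to $L$ and $\Id_n$ induce the same form on this summand. This form is positive definite, hence nondegenerate over $R$. So $L\otimes R=L_0\perp L_1$, where $L_0$ is free of rank $l$ and embeds into $\Id_n$. The space $L_1$ is stably free of rank greater than $d$, hence free. It is positive definite, so it embeds into $\Id_{(q+1)(n-l)}$.

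Thus $G=Q_0^tQ_0$ with $Q_0\in\Mat_{r,n}(A_s)$, where $s$ is positive and $r-n$ is bounded. We may assume that $L_s$ is diagonal and that the discriminant of $f$ is invertible in $A_s$.

\smallskip
\textit{Step 3: A solution along $s$.} No residue field of $A/sA$ has an ordering. So Corollary \ref{cor:index} and Remark \ref{rem:hyp} give $L\otimes\hat A=H^j\perp L_2$ over the $s$-adic completion, where the rank $n-2j$ of $L_2$ is bounded and greater than $d$. Then $L_2$ is free, and $L\otimes\hat A$ embeds into $H^{n-j}$ as a direct summand. Append a bounded number of zero rows to $Q_0$. For the same reason as before, we can achieve that over $\hat A$ the space $\Id_r$ contains $H^{n-j}$ and the new coordinates contain $H^h$. We obtain a left invertible $\hat Q\in\Mat_{r,n}(\hat A)$ with $\hat Q^t\hat Q=G$.

By Lemma \ref{lem:trans} we have $\hat Q=\tau_1\cdots\tau_NQ_0$ over $\hat A_s$, where $\tau_i=\tau_{u_i,w_i}$ with $u_i$ isotropic and orthogonal to $Q_0$. Put $Q_i=\tau_1\cdots\tau_iQ_0$. By \eqref{eq:eichler}, each $Q_i$ arises from $Q_{i-1}$ by a step of the form
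\begin{equation}\label{eq:step}
Q\mapsto Q+uy^t,\qquad\text{where }Q^tQ=G,\quad Q^tu=0,\quad u^tu=0,
\end{equation}
namely with $u=\tau_1\cdots\tau_{i-1}u_i$.

\smallskip
\textit{Step 4: Approximation.} Let $\mathcal G$ be the set of left invertible $Q'\in\Mat_{r,n}(A_s)$ such that $Q'^tQ'=G_{\beta'}$ for some $\beta'\in A_s[C]$, and let $\Gamma$ be its closure over $\hat A_s$. We have $Q_0\in\mathcal G$.

Let $Q'\in\mathcal G$, let $u'\in A_s^r$ with $Q'^tu'=0$, and put $\epsilon=u'^tu'$. Evaluate $Z$ and $\ell$ from Lemma \ref{lem:CM} at $(\beta',v')$ for any $v'\in A_s^n$. We claim that
\[Q''=Q'(\Id+\epsilon Z)+u'\ell^t\]
lies in $\mathcal G$. Its Gram matrix has the right form by \eqref{eq:CM}. Suppose that $Q''x=0$ over a residue field. If $\epsilon\ne0$ there, multiplication by $u'^t$ gives $\ell^tx=0$. Then $(\Id+\epsilon Z)x=0$, and $x=0$ by (2). If $\epsilon=0$, multiplication by $Q'^t$ gives $G_{\beta'}x=0$. If $x$ were nonzero, then $\ell=0$ by (1) and so $Q'x=0$, which is impossible. This proves the claim.

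Consider the set of all $y\in\hat A_s^n$ such that every step \eqref{eq:step} with this $y$ preserves membership in $\Gamma$. It is a submodule: we may rescale $u$, and after a step the conditions on $Q$ and $u$ still hold. Let $Q\in\Gamma$ and $u$ be as in \eqref{eq:step}, and let $Q'\in\mathcal G$ tend to $Q$. Then $\beta'$ tends to $\beta$. If $u_0\in A_s^r$ tends to $u$ and $a\in A_s$ tends to $(\det G)^{-1}$, then
\[u'=a\bigl(\det(G_{\beta'})\,u_0-Q'\operatorname{adj}(G_{\beta'})\,Q'^tu_0\bigr)\]
is orthogonal to $Q'$ and tends to $u$. So $\epsilon$ tends to zero. If $v'$ tends to $v\in\hat A_s^n$, then $Q''$ tends to $Q+u\,\ell(\beta,v)^t$. Thus our submodule contains all $\ell(\beta,v)$, and by (3) it equals $\hat A_s^n$.

It follows that $\hat Q\in\Gamma$. By Remark \ref{rem:top} there is a left invertible $Q$ over $A$ whose image lies in $\mathcal G$ and which is congruent to $\hat Q$ modulo a high power of $s$. Then $Q^tQC-C^tQ^tQ$ vanishes both over $A_s$ and modulo this power, so it is zero. By Lemma \ref{lem:link} we get $r_A(f)\le r$.
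\end{proof}

\end{document}
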